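# Network size and integration time fix the optimal distance to criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recurrent networks amplify weak stimuli most strongly near a critical point, where their activity also fluctuates most slowly. Recent simulations showed that a readout with finite integration time therefore works best on a subcritical network, but gave no law for the size of this shift. Here we derive that law, with proofs and exact prefactors, for the same spiking model on a fixed sparse random graph. For $N$ neurons and integration time $T$, the optimal distance to criticality scales as the smallest of $N^{-1/2}$, $(NT)^{-1/3}$ and $T^{-1/2}$. The result holds for large $N$ uniformly in $T$, includes both crossovers, and covers the dynamic range as well as the number of discriminable inputs. We also prove that both measures vanish close to the critical point for every finite $T$, and we express the number of discriminable inputs of a large network as one explicit integral.

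---

A sensory circuit has to represent stimuli whose intensities span several orders of magnitude. Recurrent excitation helps with this task: the dynamic range of the mean response of an excitable network peaks at its critical point [1,2], and networks at different distances from that point can cover complementary ranges [3]. A mean response, however, is available only to an observer who can wait indefinitely.

For an observer with limited time, amplification has a price. In Ising-type models of receptor clusters, slowing down outweighs the gain from cooperativity [4]. Related trade-offs arise in the detection of concentration changes [5], in multicellular sensing [6], and in excitable networks, which are less specific at criticality [7].

The closest work is that of Azizpour, Priesemann, Zierenberg and Levina [8,9]. They defined a dynamic range and a number of discriminable inputs through the overlap of output distributions, and found that both peak at a subcritical coupling when the integration time $T$ is finite. They treated $T\to0$ and $T\to\infty$ in mean-field approximations. Between these limits they used simulations, fitted by Beta distributions and interpolated by a trained neural network. This leaves open how the optimum depends on $T$ and on the network size, and why the two measures prefer different couplings.

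In this work, we answer both questions for the microscopic model. We first show that the shift occurs on every finite, strongly connected, aperiodic network. We then locate the global optimum for large random networks and arbitrary $T$. Finally, we compute the number of discriminable inputs at all subcritical couplings.

We use the model of Ref. [9], with time measured in update steps. There are $N$ binary neurons with weight matrix $\lambda P$, where $P$ is nonnegative with unit row sums. The distance to criticality is $\delta=1-\lambda\in(0,1]$. A set of $\mu N$ neurons, with indicator vector $\chi$, receives Poisson input of rate $h\in[0,\infty]$. Given the state $s(t-1)$, the neurons fire independently with probabilities

$$q_i(t)=1-(1-p\chi_i)\big(1-\lambda\,[Ps(t-1)]_i\big),\qquad p=1-e^{-h}. \tag{1}$$

The readout filters the stationary activity of a set $O$ of $\nu N$ neurons and adds independent noise $\eta\sim\mathcal N(0,\sigma^2)$:

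$$o=X+\eta,\qquad X=\sum_{k\ge0}\frac{w_k}{\nu N}\sum_{i\in O}s_i(-k),\qquad w_k=(1-\gamma)\gamma^k,\quad \gamma=e^{-1/T}. \tag{2}$$

An instantaneous readout has $T=\gamma=0$. We write $a(h)=\mathbb EX$ for the mean response.

Two inputs are *discriminable* if the error of an ideal observer [10],

$$\mathcal E(h,h')=\frac12\int\min\{f(o|h),f(o|h')\}\,do, \tag{3}$$

is at most $\varepsilon\in(0,1/2)$. Here $f$ is the density of the output. Without network fluctuations, this requires the means to differ by at least $\theta=2z\sigma$, where $z=\Phi^{-1}(1-\varepsilon)$ and $\Phi$ is the standard normal distribution function.

The two measures of Ref. [9] are built from this criterion, with the responses to $h=0$ and $h=\infty$ as references. Let $h_L$ be the smallest input discriminable from $0$, and $h_R$ the largest input discriminable from $\infty$. The dynamic range is $\Delta=10\log_{10}(h_R/h_L)$, and we set $\Delta=0$ unless both exist and $h_L\le h_R$. To count inputs, start at $0$ and repeatedly step to the smallest larger input that is discriminable from the current one. Count the steps as long as they land on inputs discriminable from $\infty$. The number $n_d$ is the average of this count and its mirror image started at $\infty$.

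Our first result needs no large-$N$ limit.

**Result 1.** *Let some power of $P$ have only positive entries, and let $\mu>0$, $T<\infty$ and $\varepsilon<1/4$. Then there is a $\delta_0>0$ such that $n_d=\Delta=0$ for all $0<\delta<\delta_0$.*

A network that can resolve any input at all therefore has its optimum a positive distance from criticality. The decay of $n_d$ to zero was anticipated in Ref. [8]. Couplings $\lambda\ge1$, with probabilities clipped at one, do not help, because every $h>0$ then drives the network into the absorbing fully active state.

To locate the optimum, we let $N\to\infty$ at fixed $\mu\in(0,1)$ and $\nu\in(0,1]$. Let $J$ be the matrix with all entries $1/N$. We assume only that

$$\rho:=\|P-J\|\to0,\qquad \frac1{\nu N}\sum_{i\in O}\chi_i\to\mu, \tag{4}$$

where $\|\cdot\|$ is the spectral norm. The random networks of Ref. [9] satisfy this in probability when their mean degree grows faster than $\ln N$ (Supplementary Information). We never average over graphs.

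Near criticality, an input with mean response $a\in(0,1)$ produces the asymptotic variance (see Methods)

$$\operatorname{Var}X\simeq V_\delta(a):=a(1-a)\,U\!\left(\frac{\delta}{1-a}\right),\qquad U(r):=\frac1{(1+2Nr)(1+Tr)}. \tag{5}$$

Here $\simeq$ means that the ratio tends to one. The two factors of $U$ describe averaging over neurons and averaging over time.

We measure performance against that of a large network with $T=\infty$ and $\delta\to0$. For the dynamic range, this ideal value is $20\log_{10}[(1-\theta)/\theta]$. The count $n_d$ is discrete and has plateaus, so we ask which coupling resolves $n$ inputs with the greatest confidence. Let $\theta_n(\delta)$ be the supremum of the $\theta$, varied through $\varepsilon$, for which $n_d\ge n$. Its ideal value is $1/(n+1)$. The two losses are

$$\ell_\Delta(\delta)=2\ln\frac{1-\theta}{\theta}-\frac{\ln10}{10}\,\Delta,\qquad \ell_n(\delta)=1-(n+1)\,\theta_n(\delta). \tag{6}$$

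Both are governed by a strictly convex function

$$F(\delta)=A\,\delta+B\sum_jV_\delta(a_j), \tag{7}$$

with the following constants.

| Loss | $A$ | $B$ | Levels $a_j$ |
|---|---|---|---|
| $\ell_\Delta$ | $\dfrac{1+2\theta(1-2\mu)}{2\mu\theta(1-\theta)}$ | $\dfrac1{4\sigma^2(1-\theta)}$ | $\theta,\ 1-\theta$ |
| $\ell_n$ | $\dfrac{1-\mu}{\mu}$ | $\dfrac1{2\sigma^2(n+1)}$ | $\dfrac j{n+1},\ j=1,\dots,n$ |

**Result 2.** *Assume Eq. (4) and fix $\sigma>0$. Let $\ell=\ell_\Delta$ with fixed $\theta\in(0,1/2)$, or $\ell=\ell_n$ with fixed $n\ge1$. Let $T\in[0,\infty)$ depend on $N$ in any way. Then $\inf_{0<\delta\le1}\ell\simeq\min F$. Every $\delta^*$ that attains this infimum, exactly or up to a factor $1+o(1)$, satisfies $\delta^*\simeq\arg\min F$. In particular,*

$$1-\lambda^*=\delta^*\simeq\begin{cases}\big(C_1/2N\big)^{1/2}, & T\ll N^{1/2},\\[2pt] \big(C_2/NT\big)^{1/3}, & N^{1/2}\ll T\ll N^2,\\[2pt] \big(C_1/T\big)^{1/2}, & T\gg N^2,\end{cases} \tag{8}$$

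*where*

$$C_1=\frac BA\sum_ja_j(1-a_j)^2,\qquad C_2=\frac BA\sum_ja_j(1-a_j)^3. \tag{9}$$

*The minimal loss is asymptotic to $\tfrac32A\delta^*$ in the middle regime and to $2A\delta^*$ in the other two.*

The first term of $F$ is the cost of a subcritical mean response, and the second is the cost of fluctuations. For short $T$, only averaging over neurons suppresses the fluctuations. For intermediate $T$, the two averages multiply. For very long $T$, the optimum has $N\delta^*\ll1$: the population switches as a whole between near silence and near saturation, and the readout measures the fraction of time spent active.

The optimal intrinsic timescale $\tau^*=-1/\ln\lambda^*$ is thus of order $\max\{N^{1/2},(NT)^{1/3},T^{1/2}\}$. It is comparable to the readout time only at the crossover $T\sim N^{1/2}$.

Result 2 also explains why the two measures peak at different couplings. The dynamic range is sensitive to fluctuations only at the two ends of the response curve, whereas the count is sensitive to them at every level. For small $\theta$ and large $n$, Eq. (9) becomes

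$$C_1^\Delta\approx C_2^\Delta\approx2\mu z^2,\qquad C_1^n\approx\frac{\mu}{24(1-\mu)\sigma^2},\qquad C_2^n\approx\frac{\mu}{40(1-\mu)\sigma^2}.$$

With weak readout noise, the count therefore prefers the larger distance to criticality, by a factor proportional to $\sigma^{-2/3}$ in the middle regime.

The simulations of Ref. [9] have $N\sigma^2=1$, so that readout noise and finite-size noise are comparable. In this scaling we obtain the whole curve $n_d(\lambda,T)$.

**Result 3.** *Assume Eq. (4), fix $\lambda\in[0,1)$, $T\in[0,\infty)$ and $\varepsilon$, and let $N\sigma^2\to\kappa\in(0,\infty)$. Then*

$$n_d\simeq\frac1{2z\sigma}\int_0^{\mu/(\delta+\lambda\mu)}\frac{da}{\sqrt{1+Q(a)/\kappa}}, \tag{10}$$

*where, with $\alpha=\lambda(1-a)/(1-\lambda a)$,*

$$Q(a)=\Big[a(1-a)-\frac{1-\mu}{\mu}\,\delta^2a^2\Big]\,\frac{1-\gamma}{1+\gamma}\,\Big[\frac{1+\alpha\gamma}{(1-\alpha^2)(1-\alpha\gamma)}+\frac{1-\nu}{\nu}\Big]. \tag{11}$$

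This expression has no fitted parameter and includes partial readout, $\nu<1$. The integral tends to the full response range as $T\to\infty$, and to zero as $\lambda\to1$ at finite $T$.

For orientation, we insert $N=10^4$, $\mu=0.2$ and $\sigma=10^{-2}$ from Ref. [9] into Eq. (8), using the large-$n$ constants. This gives $1/\delta^*\approx14$ steps for a fast readout and about $120$ steps for $T=10^4$, against the reported range of roughly $10$ to $100$ steps. The comparison is only indicative. Result 2 takes $N\to\infty$ at fixed $\sigma$, and we have not bounded its error at these parameters. Result 3, in turn, is a limit at each fixed $\lambda$.

Our proofs use the fact that Eq. (1) is affine in the state, which makes the network a synchronous noisy voter model [11]. The factor $a(1-a)/(1+2Nr)$ in Eq. (5) is the familiar variance of the Beta law of the Wright–Fisher model with mutation [12]. Diffusion and Gaussian limits of voter models on graphs are also known [13,14]. What we add is control of the filtered, partially driven and partially observed network that is uniform enough to find the global optimum of the discrimination measures. Lattices and modular networks violate Eq. (4), and other activation functions remove the affine structure, so their exponents may differ.

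In summary, a finite integration time forces this network to keep a margin from criticality. For large random networks, the best margin minimizes the elementary function in Eq. (7). Over the wide window $N^{1/2}\ll T\ll N^2$, halving it takes eight times as many neurons or eight times as much time.

## Methods

*Notation and stationary state:* We write $\langle x,y\rangle=N^{-1}\sum_ix_iy_i$, $\langle x\rangle=\langle\mathbf 1,x\rangle$ and $\|x\|^2=\langle x,x\rangle$. Products of vectors are taken componentwise. Let $u$ be the indicator of $O$ divided by $\nu$, and put

$$D=\operatorname{diag}(\mathbf 1-p\chi),\qquad M=\lambda DP,\qquad R=P-J,\qquad r=\delta+\lambda\mu p.$$

Then $q(t)=p\chi+Ms(t-1)$ and $R\mathbf 1=0$. Except in the proof of Result 1, limits are taken along sequences $N\to\infty$ that obey Eq. (4), and we pass to subsequences freely. Constants $C$ do not depend on $N$, $T$, $\delta$ or $h$.

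Realize the dynamics as $s_i(t)=1$ if and only if $\zeta_i(t)\le q_i(t)$, with independent uniform variables $\zeta_i(t)$. As the old state varies, $q_i$ stays in an interval of length at most $\lambda$. Each update therefore forgets the old state with probability at least $\delta^N$. Hence the stationary process is unique and is a function of the $\zeta$'s.

*Coupling bound:* Equation (1) increases with $s$ and $h$. For $h\le h'$, the same $\zeta$'s thus give outputs $X\le X'$, with means $a\le a'$. Two Gaussians of variance $\sigma^2$ whose means differ by $x$ have total variation distance $\psi(x)=2\Phi(x/2\sigma)-1$. This function is increasing and strictly concave on $x\ge0$.

Define the effective separation $Z(h,h')$ by $\psi(Z)=1-2\mathcal E(h,h')$, so that two inputs are discriminable exactly when $Z\ge\theta$. Convexity of the total variation distance and Jensen's inequality give

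$$\psi(Z)\le\mathbb E\,\psi(X'-X)\le\psi(a'-a). \tag{12}$$

The mean vector $m=\mathbb Es=(I-M)^{-1}p\chi$ is continuous in $p$, so Eq. (12) and the triangle inequality make $Z$ continuous.

If $n_d\ge n$, one of the two counts supplies a chain $0<h_1<\dots<h_n<\infty$ whose $n+1$ neighboring pairs are discriminable. By Eq. (12), every gap in $a$ is at least $\theta$. Thus $(n+1)\theta_n\le a(\infty)\le1$.

*Collapse near the critical point (Result 1):* Fix the network and $T$. Suppose that $n_d>0$ or $\Delta>0$ along a sequence $\delta\to0$. In either case $h_L\le h_R$. For each of these two inputs, pass to a subsequence along which $p$ and the stationary law converge. The limiting law is invariant for the chain with $\lambda=1$.

In that chain the fully active state is absorbing. It can be reached from every nonsilent state, because a power of $P$ is positive. The silent state is absorbing if $p=0$ and transient otherwise. The limiting stationary process is therefore constant, equal to $\mathbf 0$ or $\mathbf 1$. Since the fixed weights $w_k$ are summable, $X$ converges in law to a Bernoulli variable.

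Call the two limiting means $b_L\le b_R$. The first inequality in Eq. (12), with $X=0$ at $h=0$ and $X\le1$ at $h=\infty$, gives $1-2\varepsilon\le b_L$ and $1-2\varepsilon\le1-b_R$. Adding them yields $\varepsilon\ge1/4$, a contradiction. ∎

*Mean response:* For $\rho\le1/2$, define $g=(I-\lambda DR)^{-1}\chi$. Then $\|g-\chi\|\le2\rho$ and $\|\partial_pg\|\le4\rho$. The scalars $g_1=\langle g\rangle$ and $g_2=\langle u,g\rangle$ thus equal $\mu+o(1)$ and have $p$-derivatives $O(\rho)$, uniformly in $p$ and $\delta$.

The mean obeys $\mathbf 1-m=D[\delta\mathbf 1+\lambda P(\mathbf 1-m)]$. Substitution, using $\lambda DRg=g-\chi$, shows that the solution is $\mathbf 1-m=\delta(\mathbf 1-pg)/(\delta+\lambda pg_1)$. Hence, exactly,

$$a=\frac{p(\lambda g_1+\delta g_2)}{\delta+\lambda pg_1},\qquad 1-a=\frac{\delta(1-pg_2)}{\delta+\lambda pg_1}. \tag{13}$$

In particular, $a$ and $\langle m\rangle$ both equal $\mu p/r+o(1)$ uniformly, which is the mean-field response of Ref. [9].

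Now let $\delta\to0$, and call a sequence of inputs *interior* if $a(h)$ converges to a point of $(0,1)$. Equation (13) gives $p=O(\delta)$ for interior inputs. It then gives

$$1-a(\infty)\simeq\frac{1-\mu}{\mu}\,\delta,\qquad\text{and for interior inputs}\quad h\simeq\frac\delta\mu\,\frac a{1-a},\quad r\simeq\frac\delta{1-a}. \tag{14}$$

For two interior inputs, take the logarithm of the ratio of the two expressions in Eq. (13). We have $\ln p=\ln h-h/2+O(\delta^2)$ and $-\ln(1-pg_2)=\mu h+o(\delta)$. The term $\ln(\lambda g_1+\delta g_2)$ differs between the two inputs by $O(\rho\delta)$. Therefore

$$\ln\frac{h'}h=\ln\frac{a'}{1-a'}-\ln\frac a{1-a}-\Big(\mu-\frac12\Big)(h'-h)+o(\delta). \tag{15}$$

*Propagation of fluctuations:* Let $\tilde s=s-m$ and $\xi=s-q$, so that $\tilde s(t)=M\tilde s(t-1)+\xi(t)$. Given the past, the $\xi_i(t)$ are independent and centered. Write $(M^\top)^ju=c_ju_j$, where $c_0=1$, $u_0=u$, and

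$$c_{j+1}=\lambda\big(1-p\langle\chi,u_j\rangle\big)c_j,\qquad u_{j+1}=\frac{P^\top Du_j}{\langle Du_j\rangle}=\mathbf 1+\frac{R^\top Du_j}{1-p\langle\chi,u_j\rangle}.$$

Each $u_j$ is nonnegative with $\langle u_j\rangle=1$. If $\|u_j\|\le2/\sqrt\nu$ and $\langle\chi,u_j\rangle\le(1+\mu)/2$, then $\|u_{j+1}-\mathbf 1\|\le4\rho/[(1-\mu)\sqrt\nu]$. For small $\rho$ this reproduces both hypotheses. By induction, uniformly in $j\ge0$, $\delta$ and $p$,

$$\|u_{j+1}-\mathbf 1\|=o(1),\qquad c_{j+1}=\big[1-r(1+o(1))\big]c_j. \tag{16}$$

Put $G_k=\sum_{j=0}^kw_{k-j}c_ju_j$ and $H_k=\langle G_k\rangle=\sum_{j=0}^kw_{k-j}c_j$. Iterating the recursion for $\tilde s$ and using Eq. (16) gives

$$X-a=\sum_{k\ge0}\langle G_k,\xi(-k)\rangle,\qquad \|G_k-H_k\mathbf 1-w_k(u-\mathbf 1)\|\le o(1)\,H_k. \tag{17}$$

Since $w_k\le H_k$, we also have $\|G_k\|\le CH_k$.

Let $\omega=\sum_kw_k^2=(1-\gamma)/(1+\gamma)\le\min\{1,1/(2T)\}$. If $c_j$ were exactly $\alpha^j$, geometric summation would give

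$$\sum_{k,l}w_kw_lc_{|k-l|}=\Gamma(\alpha):=\omega\,\frac{1+\alpha\gamma}{1-\alpha\gamma},\qquad \sum_kH_k^2=\frac{\Gamma(\alpha)}{1-\alpha^2}. \tag{18}$$

Because $T-\tfrac12\le\gamma/(1-\gamma)\le T$, we have $\Gamma(1-x)\le2/(1+xT)$ for $0<x\le1$, and $\Gamma(1-x)=(1+O(x))/(1+xT)$ uniformly in $T$.

Both sums increase with every $c_j$, and Eq. (16) bounds $c_j$ by geometric sequences. Hence $\sum_kH_k^2\le C/[r(1+rT)]$ for all parameters. For $r\to0$, we obtain

$$\sum_{k,l}w_kw_lc_{|k-l|}\simeq\frac1{1+rT},\qquad \sum_kH_k^2\simeq\frac1{2r(1+rT)},\qquad \omega=o\Big(\sum_kH_k^2\Big). \tag{19}$$

*Moment bounds:* We show that, for all $\delta$, $h$ and $T$,

$$\operatorname{Var}X\le C\,U(r),\qquad \mathbb E|X-a|^3\le C\,U(r)^{3/2}. \tag{20}$$

Call $y$ a variance proxy if $\mathbb Ee^{t(X-a)}\le e^{t^2y/2}$ for all real $t$. It suffices to find a proxy $CU(r)$. Hoeffding's lemma [15] bounds the moment generating function of a centered variable confined to an interval of length $b$ by $e^{t^2b^2/8}$. Applied conditionally to each $\xi_i(-k)$ in Eq. (17), it gives the proxy

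$$\frac1{4N}\sum_k\|G_k\|^2\le\frac C{Nr(1+rT)}.$$

This settles the case $Nr\ge1$.

For $Nr<1$ we reveal the process in blocks of $L=\lceil1/r\rceil$ steps. Set $w_k$, $G_k$ and $H_k$ to zero for $k<0$. For every integer $k$,

$$Y_k:=\mathbb E[X-a\mid s(t),\,t\le-k]=\sum_{j>k}w_j\langle u,\tilde s(-j)\rangle+\langle G_k,\tilde s(-k)\rangle.$$

Since $u$ and $G_k$ are nonnegative and $|\tilde s_i|\le1$,

$$|Y_k-Y_{k+L}|\le b_k:=\sum_{j=k+1}^{k+L}w_j+H_k+H_{k+L},\qquad \sum_{k\in\mathbb Z}b_k^2\le3L^2\omega+6\sum_kH_k^2.$$

Some residue class modulo $L$ carries at most a fraction $1/L$ of this sum, which is at most $C/(rT)$. Along that class, $Y_k$ is a martingale that runs from $0$ to $X-a$ as $k$ decreases. Hoeffding's lemma gives the proxy $C/(rT)$. The number $1/4$ is also a proxy, because $X\in[0,1]$. The smaller of the two is at most $C/(1+rT)$, which proves Eq. (20).

*Variance near criticality:* We prove Eq. (5) for $\delta\to0$ and interior inputs. Let $S=\operatorname{Var}\langle s\rangle$ and $v=\mathbb E[q(\mathbf 1-q)]$. From $q=p\chi+\lambda D(\langle s\rangle\mathbf 1+Rs)$ we get the deterministic bound

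$$\|q(t)-\langle s(t-1)\rangle\mathbf 1\|\le\delta+2p+\rho\to0.$$

Thus $\langle v\rangle=a(1-a)-S+o(1)$. Using $0\le v_i\le1/4$, Eqs. (17) and (19), and the Cauchy–Schwarz inequality,

$$\operatorname{Var}X=\frac1N\sum_k\langle G_k^2,v\rangle=\frac{\langle v\rangle+o(1)}N\sum_kH_k^2=\frac{a(1-a)-S+o(1)}{2Nr(1+rT)}. \tag{21}$$

In the special case $u=\mathbf 1$, $T=0$, the left side is $S$. Solving for it gives $S\simeq a(1-a)/(1+2Nr)$. If $Nr\to\infty$, then $S\to0$, and Eq. (21) reads $\operatorname{Var}X\simeq a(1-a)U(r)$.

If $Nr$ stays bounded, $S$ stays away from zero and we use the autocovariance instead. At lag $j$, the autocovariance of $\langle u,s\rangle$ is $c_j\,\mathbb E[\langle u,\tilde s\rangle\langle u_j,\tilde s\rangle]$. For $j\ge1$, Eq. (16) gives $\langle u_j,\tilde s\rangle=\langle\tilde s\rangle+o(1)$. The same holds in mean square for $j=0$. Indeed, in

$$\langle u-\mathbf 1,s\rangle=\langle u-\mathbf 1,\xi\rangle+\langle u-\mathbf 1,q\rangle,$$

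the first term has mean square $O(1/N)$, and the second is $o(1)$ because $q$ is close to a constant vector. The autocovariance is therefore $c_j(S+o(1))$, uniformly in $j$. Equation (19) yields $\operatorname{Var}X\simeq S/(1+rT)\simeq a(1-a)U(r)$.

In both cases, Eq. (5) follows from $r\simeq\delta/(1-a)$.

*Overlap of weakly fluctuating outputs:* Fix $\sigma$, and let $\varphi$ be the density of $\eta$. Consider two outputs whose means differ by $d\ge0$ and whose variances $V,V'$ tend to zero. Each output density is within $o(1)$, in $L^1$, of $\varphi$ shifted to its mean. Hence $Z=d+o(1)$. If $d$ has a positive limit, we claim more precisely that

$$Z=d-\frac{d\,(V+V')}{4\sigma^2}+o(V+V')+O\big(\mathbb E|X-a|^3+\mathbb E|X'-a'|^3\big). \tag{22}$$

Shift the means to $0$ and $d$. By Taylor's theorem in $L^1$, the two densities are $f_1+e_1$ and $f_2+e_2$, up to errors bounded by a constant times the third moments. Here $f_1=\varphi$, $f_2=\varphi(\cdot-d)$, $e_1=Vf_1''/2$ and $e_2=V'f_2''/2$.

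Replace $\min\{f_1+e_1,f_2+e_2\}$ by $f_1+e_1$ to the right of $d/2$ and by $f_2+e_2$ to the left. The pointwise error is at most $|e_1|+|e_2|$, and it vanishes unless $|f_1-f_2|\le|e_1|+|e_2|$. By dominated convergence, its integral is $o(V+V')$. Finally,

$$\int_{d/2}^\infty\varphi''=\frac d{2\sigma^2}\,\varphi(d/2),\qquad \varphi(d/2)=\psi'(d).$$

Up to the stated errors, $\psi(Z)=\psi(d)-\psi'(d)\,d\,(V+V')/(4\sigma^2)$. Inverting $\psi$ gives Eq. (22).

*Global optimum (Result 2):* Take any sequence $\delta=\delta_N$ and abbreviate $U=U(\delta)$. The function $F$ lies between two constant multiples of $\delta+U$. After passing to a subsequence, one of three cases holds.

**(i) $\delta\to0$ and $U\to0$.** We show that $\ell\simeq F$. Since $r\ge\delta$, Eq. (20) makes all variances $O(U)$ and all third moments $o(U)$. In particular, $Z(h,h')=|a'-a|+o(1)$ uniformly in the inputs. The variance is zero at $h=0$. At $h=\infty$ it is $o(U)$, because there $r\ge\mu$ and $U(\mu)/U(\delta)\le(1+2N\delta)/(1+2N\mu)\to0$.

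For the dynamic range, $Z(0,\infty)\to1$, so $h_L$ and $h_R$ exist. Continuity gives $Z(0,h_L)=Z(h_R,\infty)=\theta$, so both are interior. Equations (5), (14) and (22) give

$$a(h_L)=\theta+\frac{\theta V_\delta(\theta)}{4\sigma^2}+o(F),\qquad a(h_R)=1-\theta-\frac{1-\mu}\mu\,\delta-\frac{\theta V_\delta(1-\theta)}{4\sigma^2}+o(F).$$

Equation (14) also gives $h_R-h_L\simeq\delta(1-2\theta)/[\mu\theta(1-\theta)]$. We insert these into Eq. (15) and find

$$\theta(1-\theta)\,\ell_\Delta=\frac\delta\mu\Big[1-\mu+\Big(\mu-\frac12\Big)(1-2\theta)\Big]+\frac\theta{4\sigma^2}\big[V_\delta(\theta)+V_\delta(1-\theta)\big]+o(F).$$

This is $\ell_\Delta\simeq F$.

For the count, take any sequence $\theta\to1/(n+1)$. By induction, the search from $h_0=0$ produces $h_1,\dots,h_n$ with $Z(h_{j-1},h_j)=\theta$ and $a(h_j)\to j/(n+1)$. For $j<n$, these are eventually discriminable from $\infty$. The count therefore reaches $n$ exactly when $Z(h_n,\infty)\ge\theta$. Sum Eq. (22) over the $n+1$ gaps. Every interior variance appears twice, so

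$$n\theta+Z(h_n,\infty)=a(\infty)-\frac1{2\sigma^2(n+1)}\sum_{j=1}^nV_\delta(a_j)+o(U)=1-F+o(F).$$

The mirror identity holds for the search from $\infty$. For fixed $x>1$, both counts thus eventually reach $n$ when $(n+1)\theta=1-xF$. For fixed $x<1$, eventually neither does when $1-xF\le(n+1)\theta\le1$. Larger $\theta$ are excluded by the coupling bound. Hence $\ell_n\simeq F$.

**(ii) $\delta$ has a positive limit.** We show that $\liminf\ell>0$. By Eq. (13), $a(\infty)$ tends to some $a_\infty<1$, so $\ell_n\ge1-a_\infty+o(1)$.

In the variable $x=e^h-1$, the response converges uniformly to $a_\infty x/(x+x_0)$ for some $x_0>0$. If $\Delta=0$, the loss is a positive constant. Otherwise Eq. (12) gives $\theta\le a(h_L)\le a(h_R)\le a(\infty)-\theta$. Since $x/h$ increases with $h$,

$$\frac{h_R}{h_L}\le\frac{x_R}{x_L}\le\Big(\frac{a_\infty-\theta}\theta\Big)^2+o(1).$$

The limit of the right side is below $(1-\theta)^2/\theta^2$, as required.

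**(iii) $\delta\to0$ while $U$ stays away from zero.** Again $\liminf\ell>0$. Suppose instead that $\ell\le o(1)$ along a subsequence. For the dynamic range, $\theta\le a(h_L)\le a(h_R)\le1-\theta$, so Eq. (15) forces $a(h_L)\to\theta$. For the count, there are chains with $\theta\to1/(n+1)$. Their $n+1$ gaps are each at least $\theta$ and sum to at most one, so $a(h_1)\to1/(n+1)$.

In both cases there is an interior input with $Z(0,h)\ge a(h)-o(1)$. By Eq. (5), its variance stays away from zero. A subsequential limit in law of $X$ is then a nonconstant variable in $[0,1]$. By Eq. (12), it satisfies $\mathbb E\psi(X)\ge\psi(\mathbb EX)$, which contradicts the strict concavity of $\psi$.

It remains to minimize. We have $\min F\le F(N^{-1/2})\to0$, so the minimizer $\delta^\circ$ of $F$ lies in $(0,1)$ and falls under case (i). The three cases together give $\inf\ell\simeq F(\delta^\circ)$. They also place $\delta^*$ in case (i), so that $F(\delta^*)\simeq F(\delta^\circ)$.

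To conclude that $\delta^*\simeq\delta^\circ$, put

$$y(r)=-\frac{rU'(r)}{U(r)}=\frac{2Nr}{1+2Nr}+\frac{Tr}{1+Tr}.$$

Then $y\le2$ always, $y\ge1/2$ whenever $U(r)\le1/4$, and $r^2U''\ge y^2U$. The condition $F'(\delta^\circ)=0$ gives $A\delta^\circ\le2B\sum_jV_{\delta^\circ}(a_j)$. It follows that $F''\ge F(\delta^\circ)/[C(\delta^\circ)^2]$ on $[\delta^\circ/2,2\delta^\circ]$. Together with the convexity of $F$, this forces $\delta^*/\delta^\circ\to1$.

Finally, write $\delta=xb$ with $b=N^{-1/2}$, $(NT)^{-1/3}$ or $T^{-1/2}$ in the three regimes of Eq. (8). The convex function $F(xb)/(Ab)$ converges pointwise to

$$x+\frac{C_1}{2x},\qquad x+\frac{C_2}{2x^2},\qquad x+\frac{C_1}x,$$

respectively. Its minimizer and its minimum converge to those of the limit. This gives Eq. (8) and the stated losses. ∎

## Data & Code availability

No data, simulations or code were used. The numbers in the comparison are evaluations of Eq. (8) or are quoted from Ref. [9].

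## References

1. O. Kinouchi and M. Copelli, Optimal dynamical range of excitable networks at criticality, Nat. Phys. **2**, 348 (2006).
2. D. B. Larremore, W. L. Shew, and J. G. Restrepo, Predicting criticality and dynamic range in complex networks: effects of topology, Phys. Rev. Lett. **106**, 058101 (2011).
3. J. Zierenberg, J. Wilting, V. Priesemann, and A. Levina, Tailored ensembles of neural networks optimize sensitivity to stimulus statistics, Phys. Rev. Res. **2**, 013115 (2020).
4. M. Skoge, Y. Meir, and N. S. Wingreen, Dynamics of cooperativity in chemical sensing among cell-surface receptors, Phys. Rev. Lett. **107**, 178101 (2011).
5. S. Bo and A. Celani, Detecting concentration changes with cooperative receptors, arXiv:1507.07386.
6. M. Vennettilli, A. Erez, and A. Mugler, Multicellular sensing at a feedback-induced critical point, arXiv:2005.07010.
7. L. L. Gollo, Coexistence of critical sensitivity and subcritical specificity can yield optimal population coding, arXiv:1707.04484.
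8. S. Azizpour, V. Priesemann, J. Zierenberg, and A. Levina, Available observation time regulates optimal balance between sensitivity and confidence, arXiv:2307.07794.
9. S. Azizpour, V. Priesemann, J. Zierenberg, and A. Levina, Finite integration time can shift optimal sensitivity away from criticality, arXiv:2602.09491.
10. P. Berens, S. Gerwinn, A. Ecker, and M. Bethge, Neurometric function analysis of population codes, Adv. Neural Inf. Process. Syst. **22** (2009).
11. B. L. Granovsky and N. Madras, The noisy voter model, Stoch. Process. Appl. **55**, 23 (1995).
12. S. Wright, Evolution in Mendelian populations, Genetics **16**, 97 (1931).
13. Y.-T. Chen, J. Choi, and J. T. Cox, On the convergence of densities of finite voter models to the Wright–Fisher diffusion, arXiv:1311.5786.
14. R. Pymar and N. Rivera, Asymptotic behaviour of the noisy voter model density process, arXiv:2112.01478.
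15. W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Am. Stat. Assoc. **58**, 13 (1963).
16. P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application* (Academic Press, 1980), Ch. 3.
17. J. A. Tropp, User-friendly tail bounds for sums of random matrices, Found. Comput. Math. **12**, 389 (2012).

## Supplementary Information

### Number of discriminable inputs at fixed coupling (Result 3)

Fix $\lambda<1$ and $T$, and take any sequence of inputs along which $p$ converges. Denote the limit of $\mu p/r$ by $\bar a$. Then $r\to\delta/(1-\lambda\bar a)$. By Eq. (16), $c_j\to\alpha^j$ with $\alpha=\lambda(1-\bar a)/(1-\lambda\bar a)$.

Equation (20), with $u=\mathbf 1$ and $T=0$, gives $\operatorname{Var}\langle s\rangle=O(1/N)$. Hence $\mathbb E\|q-q^0\|^2\to0$, where $q^0$ equals $\lambda\bar a$ off the input set and $\bar a+(1-\mu)\delta\bar a/\mu$ on it. In particular,

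$$\bar v:=\langle q^0(\mathbf 1-q^0)\rangle=\bar a(1-\bar a)-\frac{1-\mu}\mu\,\delta^2\bar a^2.$$

Let $H_k^0=\sum_{j=0}^kw_{k-j}\alpha^j$ and $G_k^0=H_k^0\mathbf 1+w_k(u-\mathbf 1)$. Since $c_j\le\lambda^j$, Eq. (17) and dominated convergence give $\sum_k\|G_k-G_k^0\|^2\to0$. For large $k_0$, the variable $\sqrt N(X-a)$ is therefore eventually as close as we wish, in mean square, to

$$N^{-1/2}\sum_{k\le k_0}\sum_iG^0_{k,i}\,\xi_i(-k).$$

Ordered by time and then by neuron, this sum is a martingale with increments $O(N^{-1/2})$. Its conditional variances add up to $\sum_{k\le k_0}\langle(G_k^0)^2,\,q(-k)(\mathbf 1-q(-k))\rangle$.

The entries of $G_k^0$ depend only on membership in the output set, and those of $q^0$ only on membership in the input set. By Eq. (4), these two memberships are asymptotically independent for a uniformly chosen neuron. The sum of conditional variances thus converges in probability to

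$$\bar v\sum_{k\le k_0}\Big[(H_k^0)^2+\frac{1-\nu}\nu\,w_k^2\Big].$$

By Eq. (18), this tends to $Q(\bar a)$ as $k_0\to\infty$.

The martingale central limit theorem [16] states that a centered martingale array with uniformly vanishing increments, whose summed conditional variances converge in probability to a constant, is asymptotically normal with that variance. Hence $(X-a)/\sigma$ converges in law to $\mathcal N(0,Q(\bar a)/\kappa)$. After convolution with the readout noise, the densities converge pointwise, and so in $L^1$ by Scheffé's lemma. The sequence of inputs was arbitrary. It follows that $(o-a)/\sigma$ is within $o(1)$ of $\mathcal N(0,1+Q(a)/\kappa)$ in total variation, uniformly in $h$.

Consecutive inputs of either search have $\mathcal E=\varepsilon$. Their means differ by $O(\sigma)$, since otherwise the error would tend to zero. As $Q$ is continuous, the two limiting Gaussians have the same variance. Every step therefore has length

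$$|a'-a|=(1+o(1))\,2z\sigma\sqrt{1+Q(a)/\kappa},$$

uniformly along the search. For the same reason, a search stops only within $O(\sigma)$ of the opposite end of $[0,a(\infty)]$. Thus $2z\sigma$ times either count is, up to a factor $1+o(1)$, a Riemann sum for the integral in Eq. (10). ∎

### Sparse random networks

In Ref. [9], the adjacency matrix $\mathsf A$ has zero diagonal and independent Bernoulli$(K/N)$ entries elsewhere, and $P_{ij}=\mathsf A_{ij}/K_i$ with row sums $K_i$. Suppose that $K/\ln N\to\infty$. Chernoff's bound and a union bound give $\max_i|K_i/K-1|\to0$ in probability.

The matrix Bernstein inequality [17] applies to independent centered $N\times N$ matrices $\mathsf X_l$ of norm at most one. If $\sum_l\mathbb E\,\mathsf X_l\mathsf X_l^\top$ and $\sum_l\mathbb E\,\mathsf X_l^\top\mathsf X_l$ have norm at most $K$, it states that

$$\Pr\Big(\Big\|\sum_l\mathsf X_l\Big\|\ge t\Big)\le2N\exp\Big(-\frac{t^2/2}{K+t/3}\Big).$$

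Taking one summand for each centered entry of $\mathsf A$ gives $\|\mathsf A-\mathbb E\mathsf A\|=O(\sqrt{K\ln N})$ with probability tending to one. Since $\mathbb E\mathsf A/K=J-I/N$ and $P=\operatorname{diag}(K/K_i)\,\mathsf A/K$, we obtain $\rho\to0$ in probability.

For independently and uniformly drawn input and output sets, the second condition in Eq. (4) is the law of large numbers for the hypergeometric distribution. Results 2 and 3 therefore hold in probability over the choice of the network.
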